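\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Ho}{\mathcal H^0_\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The exact mixing condition in H\"older spaces]
{The exact mixing condition for the H\"olderian weak invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
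We find the necessary and sufficient condition for a tail bound and a rate of
strong mixing, or of $\tau$-dependence, to guarantee the weak invariance
principle in a H\"older space. Every modulus whose space carries Brownian
motion is covered. For bounded sequences and the exponent $1/2-1/p$, the
condition is $\alpha(k)=o(k^{-p/2})$. For bounded geometrically mixing
sequences, the critical modulus is $\sqrt{h\log(1/h)\log\log(1/h)}$. The main
tools are a sub-Gaussian inequality and a construction of finitely dependent
sequences with long runs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and notations}

Consider a centered, strictly stationary real sequence $(X_i)_{i\in\mathbb Z}$,
its partial sums $S_n=X_1+\dots+X_n$ and the polygonal process
\[
W_n(t):=n^{-1/2}\bigl(S_{\lfloor nt\rfloor}
+(nt-\lfloor nt\rfloor)X_{\lfloor nt\rfloor+1}\bigr),\qquad t\in[0,1].
\]
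We ask which bounds on the tail of $X_0$ and on the dependence of the sequence
force $W_n$ to converge, in a H\"older topology, to a multiple of a standard
Brownian motion $W$.

We put $\F_m:=\sigma(X_i,i\le m)$ and
$Q_{X_0}(u):=\inf\{y\ge0:\PP(|X_0|>y)\le u\}$. For a finite set $I$ of integers,
$X_I$ stands for $\sum_{i\in I}X_i$, and likewise for other sequences.
Logarithms are natural. The letters $c$ and $C$ denote positive constants which
may change from line to line.

\subsection{H\"older spaces}

A \emph{modulus} is a continuous non-decreasing function $\omega$ on $[0,1]$ with
$\omega(0)=0$, such that the function $\ell$ defined by
\begin{equation}\label{ell}
\omega(h)^2=h\log(1/h)\,\ell(\log(1/h))
\end{equation}
tends to infinity at infinity. Let
\[
w_\omega(x,\delta):=\sup_{0<t-s\le\delta}\frac{|x(t)-x(s)|}{\omega(t-s)}.
\]
The functions $x$ for which $w_\omega(x,\delta)\to0$ as $\delta\to0$ form a
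separable Banach space $\Ho$, with norm $|x(0)|+w_\omega(x,1)$. By L\'evy's
theorem, $\ell\to\infty$ is exactly the condition for $W$ to belong to $\Ho$.
By the Arzel\`a--Ascoli theorem, $(W_n)$ is tight in $\Ho$ if and only if
\begin{equation}\label{tight}
\forall\varepsilon>0,\qquad
\lim_{\delta\to0}\limsup_{n\to\infty}\PP(w_\omega(W_n,\delta)>\varepsilon)=0.
\end{equation}

The study of this convergence goes back to Lamperti \cite{L}. For i.i.d.\
sequences and $\omega(h)=h^{1/2-1/p}$, $p>2$, Ra\v ckauskas and Suquet
\cite{RS1} proved that it holds if and only if $y^p\PP(|X_0|>y)\to0$. In
\cite{RS2} they treated a class of moduli which contains
$\sqrt h\log^\gamma(1/h)$ for $\gamma>1/2$. Mixing sequences were considered by
Hamadouche \cite{H}. The work closest to ours is that of Giraudo \cite{G}, who
obtained the convergence for $\omega(h)=h^{1/2-1/p}$ under
\begin{equation}\label{old}
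\lim_{y\to\infty}y^{p-1}\int_0^1Q(u)\one\{N(u)Q(u)>y\}\dd u=0.
\end{equation}
Here $Q=Q_{X_0}$, and $N$ is the inverse of the rate of strong mixing or of
$\tau$-dependence (see Remark~\ref{rem:compare}). Condition \eqref{old} was
extended to $\alpha$-dependent sequences in \cite{DM}, applied to nonuniformly
expanding maps in \cite{AB}, and adapted to Besov spaces in \cite{GS}. Projective
conditions are studied in \cite{G2}, and moduli close to L\'evy's are studied
under a physical dependence condition in \cite{KM}.

Condition \eqref{old} is optimal for independent sequences. We show that it is
not optimal in its dependence on $N$, and we find the optimal condition for every
modulus.

\subsection{Mixing conditions}

The strong mixing coefficient $\alpha(k)$ is the supremum of
$|\PP(A\cap B)-\PP(A)\PP(B)|$ over $A\in\F_0$ and $B\in\sigma(X_i,i\ge k)$. The
absolute regularity coefficient $\beta(k)\ge\alpha(k)$ is the total variation
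distance between the law of the pair $((X_i)_{i\le0},(X_i)_{i\ge k})$ and the
product of its marginals. Two elementary facts will be used. If the law of this
pair is within distance $d$ of some product law, then $\beta(k)\le3d$. The
coefficient $\beta(k)$ of a family of independent sequences is at most the sum of
their coefficients.

\subsection{$\tau$-dependence coefficient}

For an integrable real variable $Y$ and a $\sigma$-algebra $\mathcal M$, let
$\tau(\mathcal M,Y)$ be the expected $\mathbb L^1$-Wasserstein distance between
the conditional law of $Y$ given $\mathcal M$ and the law of $Y$. Following
\cite{DP,G}, we set
\[
\tau(k):=\sup\, l^{-1}\tau\bigl(\F_0,f(X_{i_1},\dots,X_{i_l})\bigr).
\]
The supremum is over $l\ge1$, $k\le i_1<\dots<i_l$, and the functions $f$ that are
$1$-Lipschitz for the norm $\sum|x_j|$. Lemma~7 of \cite{DP} gives
\begin{equation}\label{taualpha}
\tau(k)\le2\int_0^{2\alpha(k)}Q_{X_0}(u)\dd u\le4\int_0^{\alpha(k)}Q_{X_0}(u)\dd u.
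\end{equation}

\section{Main results}

\subsection{Mixing sequences}

\begin{nota}
We fix a non-increasing function $Q\colon(0,1)\to[0,\infty)$ with
$0<\int_0^1Q^2<\infty$, and a non-increasing sequence $(a_k)_{k\ge1}$ in $[0,1]$
which tends to $0$. We put
\[
N(u):=\min\{k\ge1:a_k\le u\},\qquad b(s):=N(e^{-s}),\qquad q(s):=Q(e^{-s}),
\]
and, for $1\le t\le\lambda$,
\[
\Phi(t,\lambda):=\int_t^\infty\frac{b(s\wedge\lambda)}{s^2}\dd s,\qquad
V(\lambda):=\sup_{1\le t\le\lambda}q(t)^2\,\Phi(t,\lambda).
\]
\end{nota}

Our two conditions are
\begin{gather}
\int_0^1N(u)Q(u)^2\dd u<\infty,\tag{D}\label{D}\\
V(\lambda)=o(\ell(\lambda))\quad\text{as }\lambda\to\infty.\tag{H}\label{Hc}
\end{gather}
The first is the condition of Doukhan, Massart and Rio \cite{DMR} for convergence
in $C[0,1]$. The second says that $\sqrt{h\log(1/h)V(\log(1/h))}$ is negligible
with respect to $\omega(h)$.

\begin{theo}\label{thm:main}
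Let $\omega$ be a modulus, and assume \eqref{D} and \eqref{Hc}. If $(X_i)$ is
strictly stationary and centered, with $Q_{X_0}\le Q$ and
\begin{equation}\label{taucond}
\tau(k)\le4\int_0^{a_k}Q(u)\dd u\qquad(k\ge1),
\end{equation}
then $W_n\to\sigma W$ in distribution in $\Ho$, where
$\sigma^2=\sum_{k\in\mathbb Z}\operatorname{Cov}(X_0,X_k)$. By \eqref{taualpha},
hypothesis \eqref{taucond} holds as soon as $\alpha(k)\le a_k$ for all $k\ge1$.
\end{theo}

For the usual moduli, the two conditions reduce to a single pointwise one.

\begin{cor}\label{cor:regular}
Assume that $\int_0^1\omega(h)^2h^{-1}\dd h<\infty$ and that, for some
$\gamma>1/2$, the function $\omega(h)/(\sqrt h\log^\gamma(1/h))$ is non-increasing
near $0$. Then \eqref{D} and \eqref{Hc} both hold if and only if
\begin{equation}\label{simple}
\sqrt{uN(u)}\,Q(u)=o(\omega(u))\quad\text{as }u\to0.
\end{equation}
In particular, for $\omega(h)=h^{1/2-1/p}$ with $p>2$, the conclusion of
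Theorem~\ref{thm:main} holds if
\begin{equation}\label{power}
\lim_{u\to0}u\,N(u)^{p/2}Q(u)^p=0.
\end{equation}
\end{cor}

\begin{rem}\label{rem:compare}
Theorem~2.1 of \cite{G} assumes \eqref{old} with $Q=Q_{X_0}$ and with $a_k$ the
least $u$ such that $\tau(k)\le2\int_0^uQ$. Its corollary for strong mixing takes
$a_k=\alpha(k)$. Choosing $y=N(u)Q(u)/2$, one sees that \eqref{old} implies
$uN(u)^{p-1}Q(u)^p\to0$. Thus \eqref{power} lowers the power of $N$ from $p-1$ to
$p/2$. The resulting rates are as follows, where $m>p$.
\[
\begin{array}{l|c|c}
&\text{in \cite{G}}&\text{from \eqref{power}}\\ \hline
X_0\text{ bounded}:\ \alpha(k)\text{ or }\tau(k)=&o(k^{-(p-1)})&o(k^{-p/2})\\
Q(u)=Cu^{-1/m}:\ \alpha(k)=&o(k^{-m(p-1)/(m-p)})&o(k^{-mp/(2(m-p))})
\end{array}
\]
The power $p/2$ is familiar from moment inequalities. If $\int N^{p/2}Q^p<\infty$,
then $\E|S_n|^p=O(n^{p/2})$ (see \cite[Theorem~6.3]{Rio} and \cite{DM}). This
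gives the H\"older exponents below $1/2-1/p$, but such a moment bound does not
give the exponent $1/2-1/p$ itself, by the counter-example in \cite{G}.
\end{rem}

\begin{rem}
For independent variables $N=1$, and \eqref{simple} is the condition of
\cite{RS1,RS2}. If $a_k=\exp(-k^a)$, $Q(u)=\log^{1/d}(1/u)$ and
$\omega(h)=\sqrt h\log^\gamma(1/h)$ near $0$, with $\gamma>1/2$, then
\eqref{simple} reads $\gamma>1/(2a)+1/d$.
\end{rem}

\subsection{A counter-example}

Neither condition of Theorem~\ref{thm:main} can be weakened, whatever $Q$, $(a_k)$
and $\omega$ are.

\begin{theo}\label{thm:counter}
Let $\omega$ be a modulus. If \eqref{D} or \eqref{Hc} fails, there is a strictly
stationary centered sequence with $Q_{X_0}\le Q$ and $\beta(k)\le a_k$ for all
$k\ge1$, for which $(W_n)$ is not tight in $\Ho$.
\end{theo}

Consider the class of strictly stationary centered sequences with $Q_{X_0}\le Q$
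which satisfy \eqref{taucond}. The two theorems show that \emph{the invariance
principle in $\Ho$ holds for the whole class if and only if \eqref{D} and
\eqref{Hc} hold}. The same is true if \eqref{taucond} is replaced by
$\alpha(k)\le a_k$ or by $\beta(k)\le a_k$. The necessity concerns the class, not
each of its members. The optimality of \eqref{D} for the central limit theorem was
already studied in \cite{DMR,Br}.

\begin{rem}\label{rem:geom}
Let $Q=1$. With $a_0:=1$, we have
\[
V(\lambda)=\sum_{0\le k<b(\lambda)}\frac1{\max(1,\log(1/a_k))}.
\]
If the full series converges, the invariance principle holds for every modulus.
If $a_k=e^{-k}$, then $V(\lambda)\sim\log\lambda$. The invariance principle then
holds for the whole class if and only if
\[
\omega(h)\Big/\sqrt{h\log(1/h)\log\log(1/h)}\longrightarrow\infty,
\]
although \eqref{simple} holds for every modulus.
\end{rem}

\begin{rem}\label{rem:hoeffding}
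The extra logarithm comes from large deviations. If $|X_0|\le1$ and
$\alpha(k)\le e^{-k}$, Proposition~\ref{prop:subgauss}, applied with
$b(s)=s\wedge n$ and $q=4$, gives $\PP(S_n\ge n/4)\le e^{-cn/\log n}$ for $n\ge2$.
In the other direction, take $Q=1$, $a_k=e^{-k}$ and $\ell=\log$ near infinity in
the proof of Theorem~\ref{thm:counter}. There $K\asymp\lambda\log\lambda$, so the
sequence constructed satisfies $\PP(S_n\ge n/4)\ge e^{-Cn/\log n}$ for infinitely
many $n$. Hence Hoeffding's inequality does not extend to geometrically mixing
sequences without a logarithmic loss. Upper bounds with logarithmic factors were
proved in \cite{MPR}.
\end{rem}

\section{Proofs}

We begin with a sub-Gaussian inequality. The idea of deleting gaps at every scale
comes from Merlev\`ede, Peligrad and Rio \cite{MPR}. Here the length of the gaps is
chosen according to the unknown optimal constant.

\begin{propo}\label{prop:subgauss}
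Let $Y_1,\dots,Y_L$ be bounded, centered and adapted to a filtration $(\F_i)$. Let
$b\ge1$ and $q>0$ be any continuous non-decreasing functions on $[1,\infty)$.
Assume that, for all $s\ge1$, $1\le m\le L$ and intervals $I\subset[1,L]$,
\begin{enumerate}
\item[(a)] $\E(|Y_m|-q(s))_+\le q(s)e^{-s}$;
\item[(b)] $\tau(\F_m,Y_I)\le|I|q(s)e^{-s}$ if $\min I\ge m+b(s)$;
\item[(c)] $\E Y_I^2\le A^2|I|$ and $q(s)^2\int_s^\infty b(t)t^{-2}\dd t\le A^2$.
\end{enumerate}
Then $\E e^{\theta Y_I}\le e^{CA^2\theta^2|I|}$ for all real $\theta$ and all
intervals $I$, where $C$ is an absolute constant.
\end{propo}

\begin{proof}
We may take $A=1$. Then $b(s)q(s)^2\le s$ by (c). Let $B$ be the least number
$\ge1$ such that $\E e^{\theta Y_I}\le e^{B^2\theta^2|I|}$ for all $\theta$ and
$I$. It is finite by Hoeffding's lemma. Fix $\theta>0$ (for $\theta<0$, change the
sign of the $Y_i$), and put
\[
s_j:=B^2\theta^22^j,\qquad
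D_j:=\max\Bigl(B\theta^2,\ \max_{1\le|I|\le2^j}|I|^{-1}\log\E e^{\theta Y_I}\Bigr).
\]
Let $j_0$ be the least $j\ge0$ with $s_j\ge1$. We claim that
$D_{j_0}\le CB\theta^2$. If $j_0=0$, this holds because $Y_i$ is centered and
$\PP(|Y_i|>2\sqrt s)\le e^{-s}$ for $s\ge1$, by (a). Otherwise $s_{j_0}<2$, and
$e^x\le1+x+x^2e^{|x|}$ gives, for $|I|\le2^{j_0}$,
\[
\E e^{\theta Y_I}\le1+\theta^2\|Y_I\|_2\|Y_I\|_4\|e^{\theta|Y_I|}\|_4
\le1+CB\theta^2|I|.
\]

Now let $j>j_0$, so that $s_j\ge2$, and let $2^{j-1}<|I|\le2^j$. Let $r$ be the
least number $\ge40s_j$ with $b(r)\ge2^je^{-r/2}$, and let
$g:=|I|\wedge\lceil b(r)\rceil$. Split $I$ into consecutive intervals $I',J,I''$,
with $|J|=g$ and $0\le|I'|,|I''|\le2^{j-1}$. By (b) and Lemma~\ref{lem:DP}, there
is a copy $Y^*$ of $Y_{I''}$, independent of $Y_{I'}$, with
$\E|Y_{I''}-Y^*|\le|I''|q(r)e^{-r}$. We have
\[
\theta Y_I\le\theta\bigl(Y_{I'}+Y^*+gq(r)\bigr)+\Delta,\qquad
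\Delta:=\theta|Y_{I''}-Y^*|+\theta\sum_{i\in J}(|Y_i|-q(r))_+ .
\]
Since $q(r)\le\sqrt r\,2^{-j/2}e^{r/4}$ and $\theta2^{j/2}\le\sqrt r$,
\[
\E\Delta\le\theta2^jq(r)e^{-r}\le re^{-3r/4}\le e^{-r/2}.
\]
If $x\le z+\Delta$, then $e^x\le e^z+e^x(\Delta\wedge1)$. By the Cauchy--Schwarz
inequality and the definition of $B$,
\[
\E e^{\theta Y_I}\le e^{\theta gq(r)}\,\E e^{\theta Y_{I'}}\,\E e^{\theta Y_{I''}}
+e^{2s_j-r/4}.
\]
The first term on the right is at least $1$. Hence
\[
\log\E e^{\theta Y_I}\le(|I|-g)D_{j-1}+\theta gq(r)+e^{-8s_j}.
\]
If $q(r)\le B\theta$, then $\theta gq(r)\le gD_{j-1}$. If $r>40s_j$, then
$b(r)=2^je^{-r/2}$ by continuity, so
$\theta gq(r)\le2\theta\sqrt{rb(r)}\le2re^{-r/4}\le2e^{-5s_j}$. In the remaining
case $\theta gq(r)\le2\theta f(40s_j)$, where $f:=bq\one\{q>B\theta\}$. Therefore
\[
D_j-D_{j-1}\le\frac{2B^2\theta^2}{s_j}\bigl(3e^{-5s_j}+2\theta f(40s_j)\bigr).
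\]
As $f$ is non-decreasing, $f(40s_j)/s_j\le80\int_{40s_j}^{80s_j}f(t)t^{-2}\dd t$.
By (c), the measure $\pi(\mathrm dt):=b(t)t^{-2}\dd t$ on $[1,\infty)$ satisfies
$\pi(q>y)\le y^{-2}$ for all $y>0$. It follows that
\[
\int_1^\infty f(t)t^{-2}\dd t=\int_{\{q>B\theta\}}q\dd\pi\le\frac2{B\theta}.
\]
Summing over $j$, we get $D_j\le(B^2/2+CB)\theta^2$ for all $j$. By minimality,
$B^2\le\max(1,B^2/2+CB)$, so $B$ is bounded by an absolute constant.
\end{proof}

In the next three lemmas, the hypotheses of Theorem~\ref{thm:main} are in force.
We put $v:=8\int_0^1NQ^2$. Since $\omega$ is non-decreasing,
$\ell(\lambda+y)\le e^y\ell(\lambda)$ for $y\ge0$.

\begin{lem}\label{lem:prelim}
\begin{enumerate}
\item $W_n\to\sigma W$ in distribution in $C[0,1]$.
\item If the functions $f_i$ are $1$-Lipschitz and vanish at $0$, then
$\operatorname{Var}\sum_{i\in I}f_i(X_i)\le v|I|$.
\item There are continuous non-decreasing functions $\bar b\ge1$ and $\bar q>0$
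such that, for $s\ge1$,
\begin{equation}\label{profile}
\E(|X_0|-\bar q(s))_+\le\bar q(s)e^{-s},\qquad
\tau(k)\le\bar q(s)e^{-s}\quad\text{for }k\ge\bar b(s),
\end{equation}
and such that the function $\bar V$, built from $\bar b,\bar q$ as $V$ is from
$b,q$, is $o(\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_k:=\E[f_k(X_k)\mid\F_0]-\E f_k(X_k)$ for $k\ge1$. For $A\in\F_0$,
\[
\E[|G_k|\one_A]\le\min\Bigl(\tau(k),2\int_0^{\PP(A)}Q\Bigr)
\le4\int_0^{a_k\wedge\PP(A)}Q .
\]
Taking $A=\{|X_0|>y\}$ and integrating in $y$ gives $\E|X_0G_k|\le4\int_0^{a_k}Q^2$.
The sum of these bounds is $4\int(N-1)Q^2$, which proves (2). The sequence is
ergodic because $\tau(k)\to0$, so (1) follows from Theorem~\ref{thm:DR}.

For (3), let
\[
\bar b(s):=\int_s^{s+1}b(t)\dd t,\qquad
\bar q(s):=4e^s\int_0^{e^{-s}}Q=4\int_0^\infty q(s+y)e^{-y}\dd y.
\]
Then \eqref{profile} holds, because $\bar b\ge b$ and $\bar q\ge q$. The identity
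$t\Phi(t,\lambda)=\int_1^\infty b(tx\wedge\lambda)x^{-2}\dd x$ shows that
$\bar\Phi(t,\lambda)\le(2+y)\Phi(t+y+1,\lambda+y+1)$ for all $y\ge0$. Thus
\[
\bar V(\lambda)^{1/2}\le4\int_0^\infty\bigl((2+y)V(\lambda+y+1)\bigr)^{1/2}e^{-y}\dd y.
\]
This is $o(\ell(\lambda)^{1/2})$, by \eqref{Hc} and
$\ell(\lambda+y+1)\le e^{y+1}\ell(\lambda)$.
\end{proof}

\emph{Until the end of the proof of Theorem~\ref{thm:main}, we write $b,q,V$ for
$\bar b,\bar q,\bar V$.} For $\lambda\ge1$, define
\[
\Psi(\lambda)^2:=\sup_{r\ge\lambda}e^{\lambda-r}\,r\,(v+V(r)),\qquad
\omega_*(e^{-\lambda}):=e^{-\lambda/2}\Psi(\lambda).
\]
Both $\Psi$ and $\omega_*$ are non-decreasing. Since $v+V=o(\ell)$ and $\omega$ is
non-decreasing, $\omega_*(h)=o(\omega(h))$ as $h\to0$. Since
$V(r)\ge b(r)q(r)^2/r$, we also have
\begin{equation}\label{bq}
b(r)q(r)^2\le e^{r-\lambda}\Psi(\lambda)^2\qquad(r\ge\lambda).
\end{equation}

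\begin{lem}\label{lem:blocks}
Let $r\ge1$, $L:=\lceil b(r)\rceil$ and $\Gamma\subset\{1,\dots,k\}$. Cut
$\{1,\dots,k\}$ into consecutive blocks $I_j$ of length $L$, the last one being
possibly shorter. There are centered variables $\xi_j$ and non-negative variables
$R_j$ with the following properties.
\begin{enumerate}
\item Each of the families $(\xi_{2j})$ and $(\xi_{2j+1})$ is independent.
\item $|\xi_j|\le4b(r)q(r)$, $\ \E\xi_j^2\le v|I_j|$, and
$\E e^{\theta\xi_j}\le e^{C(v+V(r))\theta^2|I_j|}$ for all $\theta$.
\item $|X_{\Gamma\cap I_j}-\xi_j|\le R_j$ and $\E R_j\le3|I_j|q(r)e^{-r}$.
\item For every interval $I\subset[1,k]$,
$\ \bigl|X_{\Gamma\cap I}-\sum_{I_j\subset I}\xi_j\bigr|\le\sum_jR_j+4(L\wedge k)q(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi(x):=\max(-q(r),x\wedge q(r))$ and
$Y_i:=\varphi(X_i)-\E\varphi(X_i)$. Then $|Y_i|\le2q(r)$ and
$\E|X_i-Y_i|\le2q(r)e^{-r}$. Apply Lemma~\ref{lem:DP} to the blocks in turn, each
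time with a new uniform variable. This gives a copy $\xi_j$ of
$Y_{\Gamma\cap I_j}$, independent of $(\xi_{j-2},\xi_{j-4},\dots)$, with
$\E|Y_{\Gamma\cap I_j}-\xi_j|\le|I_j|q(r)e^{-r}$. Put
\[
R_j:=|Y_{\Gamma\cap I_j}-\xi_j|+\sum_{i\in I_j}|X_i-Y_i|.
\]
Everything is now immediate except the Laplace transform bound. For this, apply
Proposition~\ref{prop:subgauss} to $(\one_\Gamma(i)Y_i)_{i\in I_j}$, with the
functions $b(s\wedge r)$ and $3q(s\wedge r)$ and with $A^2=v+9V(r)$. Condition (a)
holds because $|\E\varphi(X_0)|\le\E|X_0|\le2q(1)$ and $|\varphi|\le q(r)$.
Condition (b) follows from \eqref{profile} for $s\le r$. It is void for $s>r$,
since the points of a block are at distance less than $b(r)$. Condition (c) follows
from Lemma~\ref{lem:prelim}(2) and the definition of $V$.
\end{proof}

\begin{lem}\label{lem:max}
For all $k\ge1$, $\lambda\ge1$ and $\Gamma\subset\{1,\dots,k\}$,
\[
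\PP\Bigl(\max_{m\le k}|X_{\Gamma\cap[1,m]}|>C\sqrt k\,\Psi(\lambda)\Bigr)
\le Ce^{-\lambda/2}.
\]
\end{lem}

\begin{proof}
Put $x:=\sqrt k\,\Psi(\lambda)$. Apply Lemma~\ref{lem:blocks} with the least
$r\ge\lambda$ such that $b(r)e^r\ge k$. By \eqref{bq},
\[
\E\sum_jR_j\le3kq(r)e^{-r}\le3\sqrt{kb(r)}\,q(r)e^{-r/2}\le3xe^{-\lambda/2}.
\]
So $\sum_jR_j\le x$ outside an event of probability at most $3e^{-\lambda/2}$. It
remains to bound the other two terms in Lemma~\ref{lem:blocks}(4).

If $r=\lambda$, then $(L\wedge k)q(r)\le\sqrt{2kb(r)}\,q(r)\le2x$. Moreover
$k(v+V(r))\le x^2/\lambda$. By the Laplace transform bound and Doob's inequality,
the partial sums of the $\xi_j$ of a given parity exceed $Cx$ in absolute value
with probability at most $2e^{-\lambda}$.

If $r>\lambda$, then $b(r)=ke^{-r}$, and \eqref{bq} gives
$b(r)q(r)\le xe^{-\lambda/2}\le x/\lambda$. Thus $Lq(r)\le2x$ and
$|\xi_j|\le4x/\lambda$. Also $\sum_j\E\xi_j^2\le vk\le x^2/\lambda$. Bernstein's
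maximal inequality gives the same conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We shall prove that, for $0<\delta\le1/(2e)$ and $n$ large,
\begin{equation}\label{goal}
\PP\bigl(w_{\omega_*}(W_n,\delta)>C/\delta\bigr)\le C\delta .
\end{equation}
Since $\omega_*=o(\omega)$, this implies \eqref{tight}, and
Lemma~\ref{lem:prelim}(1) identifies the limit.

Below, $k$ runs over the powers of $2$ in $[1,2\delta n]$. Put
\[
\lambda_k:=\log(n/k),\qquad x_k:=\sqrt k\,\Psi(\lambda_k)=\sqrt n\,\omega_*(k/n).
\]
Let $M_k$ be the maximum of $|X_I|$ over the intervals $I\subset[1,n]$ with
$|I|\le k$. An increment of $\sqrt nW_n$ over a time $h$ is at most $nhM_1$. It is
also at most $3M_k$ if $nh\le k$. Since $\Psi$ is non-decreasing, it follows that
\[
w_{\omega_*}(W_n,\delta)\le5\max_kM_k/x_k.
\]
Define $r$ by $b(r)e^r=n$. We treat separately the scales below and above $b(r)$.

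\emph{The scales $k\le b(r)$.} Here $\lambda_k\ge r$. We have
$M_k\le kq(\lambda_k)+\sum_{i=1}^n(|X_i|-q(\lambda_k))_+$. By \eqref{profile} and
\eqref{bq},
\[
\E M_k\le2kq(\lambda_k)\le2x_k\sqrt{k/b(r)}.
\]
Thus $\E\sum_{k\le b(r)}M_k/x_k\le7$, and Markov's inequality settles these scales.

\emph{The scales $k>b(r)$.} By \eqref{bq} and the monotonicity of $\omega_*$,
\begin{equation}\label{jump}
b(r)q(r)\le\sqrt n\,\omega_*(e^{-r})\le x_k .
\end{equation}
Apply Lemma~\ref{lem:blocks} once, on $\{1,\dots,n\}$, with this $r$ and with
$\Gamma=\{1,\dots,n\}$. The sum $R:=\sum_jR_j$ satisfies $\E R\le3b(r)q(r)$. Hence,
with probability at least $1-3\delta$, we have $R\le x_k/\delta$ for all
$k>b(r)$ simultaneously.

Each interval of length at most $k$ lies in one of at most $2n/k$ windows
$J=(ik,(i+2)k]\cap[1,n]$. For a window $J$ and a parity, let $T$ be the maximal
absolute partial sum of the $\xi_j$ of this parity with $I_j\subset J$. Then
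\[
M_k\le R+8x_k+4\max T,
\]
the maximum being over windows and parities. By \eqref{jump},
\[
\E\sum_{I_j\subset J}R_j\le6kq(r)e^{-r}\le6e^{-\lambda_k}x_k.
\]
Use Lemma~\ref{lem:blocks}(3), and Lemma~\ref{lem:max} for the union of the blocks
that define $T$. This gives $\PP(T>z)\le C(k/n)^{1/2}$ with $z=Cx_k$, and we may
assume that $z\ge4x_k\ge|\xi_j|$.

We improve this bound by Hoffmann-J\o rgensen's argument. Stop the random walk
defining $T$ each time it has moved by more than $2z$ from the previous stopping
position. Each such move is at most $3z$, so $T>12z$ requires four stops. By
independence, given the past, a further stop occurs with probability at most
$\PP(T>z)$. Hence
\[
\PP(T>12z)\le\PP(T>z)^4\le C(k/n)^2.
\]
The sum of these probabilities over windows, parities and $k\le2\delta n$ is at
most $C\delta$. This proves \eqref{goal}.
\end{proof}

From now on, $b$, $q$ and $V$ have their original meaning.

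\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Condition \eqref{simple} means that $b(\lambda)q(\lambda)^2/\lambda=o(\ell(\lambda))$.
It follows from \eqref{Hc} by taking $t=\lambda$ in the definition of $V$.
Conversely, assume \eqref{simple}. Then $N(u)Q(u)^2\le\omega(u)^2/u$ near $0$,
which gives \eqref{D}. Since $\ell(s)/s^{2\gamma-1}$ is eventually non-decreasing,
$\int_1^\lambda\ell(s)s^{-1}\dd s=O(\ell(\lambda))$. Therefore
\[
V(\lambda)\le\int_1^\lambda\frac{b(s)q(s)^2}{s^2}\dd s
+\frac{b(\lambda)q(\lambda)^2}\lambda=o(\ell(\lambda)).\qedhere
\]
\end{proof}

The counter-example needs sequences in which a long run is much more likely than
the range of dependence suggests. We define their laws by a signed expansion and
then check positivity. Algebraic constructions of finitely dependent sequences go
back to \cite{AGKV}. The induction below is in the style of the proof of the
Lov\'asz local lemma.

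\begin{propo}\label{prop:runs}
Let $s_1,\dots,s_J$ satisfy $s_1\ge2$ and $s_{j+1}\ge2s_j$, and let
$1\le g_1\le\dots\le g_J$ be integers. Put
$U_j:=\frac1{32}\sum_{i\le j}g_i/s_i$, $U:=U_J$ and $\rho_j:=s_j(1+U)$. Assume that
\begin{equation}\label{margin}
\min(s_j,g_j/U)\ge20\log\rho_j\qquad(1\le j\le J).
\end{equation}
Then there is a strictly stationary $\{0,1\}$-valued sequence $Z$ such that
\[
\PP(Z_0=1)\le\sum_je^{-s_j/2},\qquad
\beta_Z(k)\le\sum_{j:\,4g_j>k}e^{-s_j/2}\quad(k\ge1),
\]
and $\PP(Z_1=\dots=Z_K=1)\ge e^{-2K/U}$ for every integer $K\ge32s_JU$.
\end{propo}

\begin{proof}
Let $K_j:=\lceil s_jU_j\rceil\le\rho_j$. For each $j$ and each integer
$d\in[K_j,2K_j)$, we define a \emph{tile} $T$ of level $j$ and length $d$. Cut it,
in a fixed way, into $m:=\max(1,\lfloor d/g_j\rfloor)$ consecutive \emph{pieces} of
length less than $2g_j$, and of length at least $g_j$ if $m\ge2$. Give it the signed
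measure
\[
\nu_T:=2e^{-d/U_j}\bigotimes_{\text{pieces}}(\delta_{1\dots1}-\delta_{0\dots0})
\quad\text{on }\{0,1\}^d.
\]
Note that $\nu_T$ vanishes when the coordinates of any one piece are summed out.
There is also a \emph{blank} tile, of length $1$ and measure $\delta_0$.

For a finite interval $\Gamma$, let $\mu_\Gamma$ be the sum, over all tilings of
$\Gamma$, of the tensor product of the measures of the tiles. Only the blank tiling
has non-zero mass, so $\mu_\Gamma$ has mass $1$. For a word $x$ of zeros and ones,
write $\mu(x):=\mu_\Gamma(\{x\})$, where $\Gamma$ has the length of $x$. Sorting by
the last tile gives
\begin{equation}\label{renewal}
\mu(x)=\sum_T\mu(x^T)\,\nu_T(x_T),\qquad\mu(\emptyset)=1,
\end{equation}
where $x=x^Tx_T$ and the suffix $x_T$ has the length of $T$.

\emph{Step 1: positivity.} Let $P(x)$ be the sum of the terms of \eqref{renewal}
with $\nu_T(x_T)>0$, and let $\eta:=1/(8(1+U))$. We prove by induction on the
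length of $x$ that
\begin{equation}\label{pos}
\mu(x)\ge(1-\eta)P(x)\ge0.
\end{equation}
For words to which \eqref{pos} applies, it gives
\begin{equation}\label{append}
\mu(y0)\ge e^{-1/(4U)}\mu(y),\qquad
\mu(y1^d)\ge e^{-d/U_i}\mu(y)\quad(K_i\le d<2K_i).
\end{equation}
For the word $x$ under consideration, the same inequalities hold with $P(x)$ on the
left. Every integer $l\ge K_i$ is a sum of integers in $[K_i,2K_i)$, so the second
inequality extends to all $d\ge K_i$.

Consider a tile $T$, of level $j$ and length $d$, with $\nu_T(x_T)<0$. The word
$x_T$ is constant on each piece and is zero on $z\ge1$ pieces. Let $d_0$ be its
number of zeros. If $m=1$, then $d_0=d$ and $d_0/U_j\ge s_j$. If $m\ge2$, then
$d_0\ge zg_j$. In both cases, \eqref{margin} gives $d_0/U_j\ge20\log\rho_j$.

The word $x_T$ has at most $2z$ maximal runs of ones, and none if $m=1$. Such a run
has a length $l\ge g_j\ge K_1$. Let $i\le j$ be the largest index with $K_i\le l$.
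We claim that
\begin{equation}\label{excess}
\frac l{U_i}\le\frac l{U_j}+\frac{g_j}{8U_j}.
\end{equation}
This is clear if $i=j$. If $i<j$, then $g_{i+1}\le l<s_{i+1}U_{i+1}$. Hence
$U_{i+1}-U_i\le U_{i+1}/32$, so $U_{i+1}\le2U_i$ and $l/U_i\le2s_{i+1}$. Also
$U_j-U_i\le g_j/(16s_{i+1})$. Multiplying these two bounds gives \eqref{excess}.

Build $x$ from $x^T$ by appending the zeros one at a time and the runs of ones by
means of tiles of level $i$. By \eqref{append} and \eqref{excess},
\[
P(x)\ge\mu(x^T)\exp\Bigl(-\frac{d-d_0}{U_j}-\frac{zg_j\one\{m\ge2\}}{4U_j}
-\frac{d_0}{4U}\Bigr)
\ge\mu(x^T)\exp\Bigl(-\frac d{U_j}+\frac{d_0}{2U_j}\Bigr).
\]
So the term of $T$ in \eqref{renewal} is at least $-2\rho_j^{-10}P(x)$. There are
$K_j\le\rho_j$ tiles of level $j$, and $2\sum_j\rho_j^{-9}\le4\rho_1^{-9}\le\eta$.
This proves \eqref{pos}. Each $\mu_\Gamma$ is therefore a probability measure.

\emph{Step 2: the stationary law.} A tiling contributes to the marginal of
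$\mu_\Gamma$ on an interval $I$ only if every piece of every non-blank tile meets
$I$. Hence this marginal does not depend on $\Gamma$ once $\Gamma$ contains the
$2g_J$-neighborhood of $I$. These marginals are consistent and invariant under
translation, and they define the law of $Z$. If $K\ge32s_JU$, then $K\ge g_J$ and
$K\ge K_J$. By \eqref{append},
\[
\PP(Z_1=\dots=Z_K=1)\ge\mu(0^{2K}1^K0^{2K})\ge e^{-2K/U}.
\]

\emph{Step 3: mixing.} By \eqref{margin}, $g_j\ge10U$. So a tile of level $j$ has
total variation norm
\[
\|\nu_T\|=2^{m+1}e^{-d/U_j}\le4e^{-0.9d/U_j}\le4e^{-0.9s_j}.
\]
There are at most $2K_j^2\le2e^{s_j/10}$ ways to cover a given site by a tile of
level $j$. As $s_j\ge20\log2$, the sum of their norms is at most
$8e^{-0.8s_j}\le e^{-s_j/2}/3$. The tilings which contain a given tile $T$ at a
given position contribute $\mu_{\Gamma'}\otimes\nu_T\otimes\mu_{\Gamma''}$ to
$\mu_\Gamma$, where $\Gamma'$ and $\Gamma''$ are the remaining intervals. By Step~1,
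this measure has norm $\|\nu_T\|$. Sorting by the tile that covers $0$ gives the
bound on $\PP(Z_0=1)$.

Finally, let $k\ge1$ and $i:=\lfloor k/2\rfloor$. The tilings in which no tile
covers both $i$ and $i+1$ contribute a product of two probability measures, one on
each side of this cut. Suppose that a tile of level $j$ covers both sites and that
$4g_j\le k$. Its piece containing $i$ then lies in $[1,k-1]$, so its contribution
vanishes when these coordinates are summed out. Consequently, the marginal of
$\mu_\Gamma$ on $\Gamma\setminus[1,k-1]$ is within
$\frac13\sum_{j:\,4g_j>k}e^{-s_j/2}$ of a product law. Letting $\Gamma$ increase to
$\mathbb Z$ gives the bound on $\beta_Z(k)$.
\end{proof}

\begin{lem}\label{lem:brick}
Assume that \eqref{D} holds and \eqref{Hc} fails. There are $c>0$ and a sequence of
values $\lambda\to\infty$ with the following property. To each of them correspond a
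number $t$, with $t\to\infty$, an integer $K\ge1$, and a strictly stationary
$\{0,1\}$-valued sequence $Z$, such that $\beta_Z(4K)=0$ and
\begin{gather}
\PP(Z_0=1)\le\tfrac1{24}e^{-t},\qquad
\beta_Z(k)\le e^{-t}\bigl(a_k+\tfrac18\one\{e^{-t}<a_k\}\bigr)\quad(k\ge1),
\label{brick1}\\
\PP(Z_1+\dots+Z_K\ge K/2)\ge ce^{-\lambda},\qquad
Kq(t)^2\ge c\lambda\ell(\lambda).\label{brick2}
\end{gather}
\end{lem}

\begin{proof}
Choose a sequence $\lambda\to\infty$ along which $V(\lambda)\ge c\,\ell(\lambda)$,
and let $\kappa(\lambda):=\sup_{1\le s\le\lambda}b(s)q(s)^2/s$. After extraction,
either $\kappa(\lambda)\ge cV(\lambda)$ or $\kappa(\lambda)=o(V(\lambda))$. We shall
use that $k<b(s)$ if and only if $e^{-s}<a_k$.

\emph{First case: $\kappa(\lambda)\ge cV(\lambda)$.} Choose $t\in[1,\lambda]$ with
$b(t)q(t)^2/t\ge c\,\ell(\lambda)$. Then $t\to\infty$. Write $b=b(t)$. Let the
$\zeta_i$ be independent Bernoulli variables of parameter $e^{-t}/(24b)$, and put
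$Z_i:=\max_{0\le l<b}\zeta_{i-l}$. Then $\beta_Z(k)\le\frac18e^{-t}\one\{k<b\}$, and
\eqref{brick1} holds. Let $m:=\max(1,\lfloor\lambda/(2t)\rfloor)$ and $K:=2mb$. As
$m\ge\lambda/(4t)$, we have $Kq(t)^2\ge c\lambda\ell(\lambda)$. If each interval
$(2ib,(2i+1)b]$, $0\le i<m$, contains a site where $\zeta=1$, then
$Z_1+\dots+Z_K\ge K/2$. For large $t$, this has probability at least
$(e^{-t}/48)^m\ge e^{-\lambda}/48$.

\emph{Second case: $\kappa(\lambda)=o(V(\lambda))$.} By \eqref{D},
$b(s)q(s)^2\le Ce^s$, and so $V(\lambda)\le Ce^\lambda$. Choose $t'$ with
$q(t')^2\Phi(t',\lambda)\ge V(\lambda)/2$, and let
$t:=\max(t',\frac12\log V(\lambda))$. Then $t\le\lambda$ and $t\to\infty$. Moreover
$\int_{t'}^tb(s)q(s)^2s^{-2}\dd s\le C\sqrt{V(\lambda)}$. Writing
$\Phi:=\Phi(t,\lambda)$, we obtain, for large $\lambda$,
\[
V(\lambda)/3\le q(t)^2\Phi\le V(\lambda),\qquad\log(1+\Phi)\le3t,\qquad
\sup_{t\le s\le\lambda}\frac{b(s)}s\le\frac{\kappa(\lambda)}{q(t)^2}=o(\Phi).
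\]
The second bound uses $V(\lambda)\le e^{2t}$ and the fact that $q(t)$ stays away
from $0$.

Fix $M:=10^5$. By the third bound, the part of the integral $\Phi$ outside
$[Mt,\lambda/(8M)]$ is $o(\Phi)$. Comparing $b(s/4)/s$ with the integrals over
$[s/8,s/4]$ and $[s/4,s/2]$, we find
\[
\Phi/5\le\sum_sb(s/4)/s\le\Phi/2,
\]
where $s$ runs over the powers of $2$ in $[Mt,\lambda/M]$. Discard those $s$ for
which $b(s/4)<4+500\,\Phi\,(t+\log s)$. Since $1/t\le b(t)/t=o(\Phi)$, their
contribution to the sum is at most $\Phi/100+o(\Phi)$. Let $s_1<\dots<s_J$ be the
remaining values, and let $g_j:=\lfloor b(s_j/4)/4\rfloor\ge b(s_j/4)/8$.

With the notation of Proposition~\ref{prop:runs}, $c\Phi\le U\le\Phi$. We have
$20\log\rho_j\le60(t+\log s_j)$, so \eqref{margin} holds. Let $Z$ be the sequence
given by that proposition. If $k<4g_j$, then $k<b(s_j/4)$, that is,
$e^{-s_j/4}<a_k$. Thus $\beta_Z(k)\le a_k\sum_je^{-s_j/4}$, and \eqref{brick1}
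follows from $s_1\ge Mt$.

Finally, let $K:=\lfloor\lambda U/2\rfloor$. As $s_J\le\lambda/M$ and
$32s_JU\ge g_J\ge1$, we have $K\ge\lambda U/4\ge32s_JU$. Hence $\beta_Z(4K)=0$ and
$\PP(Z_1=\dots=Z_K=1)\ge e^{-\lambda}$. Also
$Kq(t)^2\ge c\lambda V(\lambda)\ge c\lambda\ell(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Suppose first that \eqref{D} holds and \eqref{Hc} fails.} Take independent
sequences $Z^{(m)}$ from Lemma~\ref{lem:brick}, with parameters
$\lambda_m,t_m,K_m$. We have $q(t)e^{-t}\to0$, and $q(t)$ stays away from $0$ for
large $t$. After extraction, we may therefore assume that
\[
t_{m+1}\ge t_m+1,\qquad\sum_me^{-t_m}\le\frac14,\qquad
\sum_mq(t_m)e^{-t_m}\le\frac{q(t_1)}8.
\]
Let $Y_i:=\sup_mq(t_m)Z_i^{(m)}$, let $Y'$ be an independent copy of $Y$, and put
$X_i:=Y_i-Y_i'$. This sequence is strictly stationary and centered. If
$q(t_m)>Q(u)$, then $e^{-t_m}<u$. By \eqref{brick1},
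\[
\PP(|X_0|>Q(u))\le\frac2{24}\sum_{m:\,e^{-t_m}<u}e^{-t_m}\le u,\qquad
\beta(k)\le2\Bigl(\frac{a_k}4+\frac{2a_k}8\Bigr)=a_k .
\]

Fix $m$ and drop it from the notation. Let $n:=5K\lceil e^\lambda\rceil$. The
restrictions of $Z$ to the intervals $(5Ki,5Ki+K]$, $0\le i<\lceil e^\lambda\rceil$,
are independent. By \eqref{brick2}, with probability at least $1-e^{-c}$, one of
these intervals satisfies $Y_I\ge Kq(t)/2$. Let $I$ be the first such interval. It
depends only on $Y$, and $\E Y_0'\le q(t)/8$. So $Y'_I\le Kq(t)/4$ with conditional
probability at least $1/2$. On these events, since $K/n\le e^{-\lambda}$,
\[
w_\omega(W_n,e^{-\lambda})\ge\frac{Kq(t)}{4\sqrt n\,\omega(e^{-\lambda})}
\ge\Bigl(\frac{Kq(t)^2}{160\,\lambda\ell(\lambda)}\Bigr)^{1/2}\ge c .
\]
Letting $m\to\infty$, we see that \eqref{tight} fails.

\emph{Suppose now that \eqref{D} fails.} Then $\sum_{j\ge1}e^{-j}b(j)q(j)^2=\infty$.
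Mark each pair of integers $(j,x)$, $j\ge1$, independently with probability
$p_j:=e^{-j}/(8b(j))$, and give it an independent symmetric sign. A marked pair
\emph{covers} the sites of $[x,x+b(j))$. Almost surely, each site is covered
finitely many times. If the site $i$ is not covered, let $X_i:=0$. Otherwise, assign
$i$ to the lexicographically largest pair $(j,x)$ that covers it, and let
$X_i:=\pm q(j)$ with the sign of that pair. Then
\[
\PP(|X_0|>Q(u))\le\frac18\sum_{j:\,e^{-j}<u}e^{-j}\le u.
\]
The probability that some pair covers both $0$ and $k$ is at most
$\frac18\sum_{j:\,e^{-j}<a_k}e^{-j}\le a_k/4$. Outside this event, the past and the
future are functions of the pairs with $x\le0$ and with $x>0$ respectively. Hence
$\beta(k)\le a_k$.

Let $n_{j,x}$ be the number of sites assigned to $(j,x)$. A given site is covered by
another pair with probability at most $1/2$, so $\E n_{j,x}^2\ge p_jb(j)^2/4$. Given
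the marks, $S_n$ is a sum of independent signs with weights, and its conditional
variance $v_n$ satisfies
\[
v_n\ge\sum_jq(j)^2\sum_{1\le x\le n-b(j)}n_{j,x}^2 .
\]
By the ergodic theorem, $v_n/n\to\infty$ almost surely. The Paley--Zygmund
inequality gives $\PP(S_n^2\ge v_n/2)\ge1/12$. So $W_n(1)$ is not tight.
\end{proof}

\appendix
\section{Appendix}

We state the coupling lemma and the invariance principle quoted in the proofs.

\begin{lem}[Dedecker and Prieur {\cite[Lemma~5]{DP}}]\label{lem:DP}
Let $Y$ be an integrable real variable and $\mathcal M$ a $\sigma$-algebra. Let
$\upsilon$ be uniform on $[0,1]$ and independent of $\mathcal M\vee\sigma(Y)$. There
is an $\mathcal M\vee\sigma(Y,\upsilon)$-measurable variable $Y^*$, independent of
$\mathcal M$ and distributed as $Y$, such that $\E|Y-Y^*|=\tau(\mathcal M,Y)$.
\end{lem}

\begin{theo}[Dedecker and Rio {\cite[Theorem~1]{DR}}]\label{thm:DR}
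Let $(X_i)$ be strictly stationary, ergodic, centered and square integrable. If
$\sum_{k\ge1}\E\bigl|X_0\E[X_k\mid\F_0]\bigr|<\infty$, then $W_n\to\sigma W$ in
distribution in $C[0,1]$, with
$\sigma^2=\sum_{k\in\mathbb Z}\operatorname{Cov}(X_0,X_k)$.
\end{theo}

\begin{thebibliography}{99}
\bibitem{AGKV} J. Aaronson, D. Gilat, M. Keane and V. de Valk, \emph{An algebraic
construction of a class of one-dependent processes}, Ann. Probab. \textbf{17}
(1989), 128--143.
\bibitem{AB} V. Alouin and A. Bigot, \emph{Mixing properties of a class of
nonuniformly expanding maps. Application to H\"olderian invariance principles},
arXiv:2502.13529.
\bibitem{Br} R. C. Bradley, \emph{On quantiles and the central limit question for
strongly mixing sequences}, J. Theoret. Probab. \textbf{10} (1997), 507--555.
\bibitem{DM} J. Dedecker and F. Merlev\`ede, \emph{A deviation bound for
$\alpha$-dependent sequences with applications to intermittent maps}, Stoch. Dyn.
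\textbf{17} (2017); arXiv:1601.05567.
\bibitem{DP} J. Dedecker and C. Prieur, \emph{Coupling for $\tau$-dependent
sequences and applications}, J. Theoret. Probab. \textbf{17} (2004), 861--885.
\bibitem{DR} J. Dedecker and E. Rio, \emph{On the functional central limit theorem
for stationary processes}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36}
(2000), 1--34.
\bibitem{DMR} P. Doukhan, P. Massart and E. Rio, \emph{The functional central limit
theorem for strongly mixing processes}, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{30} (1994), 63--82.
\bibitem{G} D. Giraudo, \emph{Holderian weak invariance principle for stationary
mixing sequences}, J. Theoret. Probab. \textbf{30} (2017), 196--211;
arXiv:1409.8169.
\bibitem{G2} D. Giraudo, \emph{H\"olderian weak invariance principle under the
Maxwell and Woodroofe condition}, arXiv:1510.01459.
\bibitem{GS} D. Giraudo and S. Sharipov, \emph{On the weak invariance principle for
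strictly stationary sequences in some Besov spaces}, arXiv:2610.13515.
\bibitem{H} D. Hamadouche, \emph{Invariance principles in H\"older spaces},
Portugal. Math. \textbf{57} (2000), 127--151.
\bibitem{KM} J. K\"ohne and F. Mies, \emph{At the edge of Donsker's theorem:
asymptotics of multiscale scan statistics}, arXiv:2506.05112.
\bibitem{L} J. Lamperti, \emph{On convergence of stochastic processes}, Trans. Amer.
Math. Soc. \textbf{104} (1962), 430--435.
\bibitem{MPR} F. Merlev\`ede, M. Peligrad and E. Rio, \emph{Bernstein inequality and
moderate deviations under strong mixing conditions}, High Dimensional Probability V,
IMS Collect. \textbf{5} (2009), 273--292.
\bibitem{RS1} A. Ra\v ckauskas and C. Suquet, \emph{Necessary and sufficient
condition for the Lamperti invariance principle}, Teor. \u Imov\=\i r. Mat. Stat.
\textbf{68} (2003), 115--124.
\bibitem{RS2} A. Ra\v ckauskas and C. Suquet, \emph{Necessary and sufficient
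condition for the functional central limit theorem in H\"older spaces}, J. Theoret.
Probab. \textbf{17} (2004), 221--243.
\bibitem{Rio} E. Rio, \emph{Th\'eorie asymptotique des processus al\'eatoires
faiblement d\'ependants}, Springer, Berlin, 2000.
\end{thebibliography}

\end{document}
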